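\documentclass[runningheads,envcountsame,envcountsect]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,enumitem}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bone}{\mathbf{1}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}

\titlerunning{Exact inefficiency of large double auctions}
\authorrunning{}

\begin{document}

\title{Exact asymptotic inefficiency of Bayesian equilibria\\ in large double auctions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
This paper determines how much of the gains from trade the $k$-double auction loses in a market of $n$ traders who each buy or sell one unit.
Earlier work bounds the relative loss by $O(n^{-2})$ for symmetric equilibria with i.i.d.\ buyers and i.i.d.\ sellers, and by $O(n^{-2+\alpha})$, for every $\alpha>0$, for all equilibria with trade. Neither bound identifies a leading constant.
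We follow sequences of exact finite equilibria in which the two sides have comparable size, and we magnify them around the clearing price.
We first prove the sharp rate $O(n^{-2})$ for every equilibrium with trade, including asymmetric and mixed ones. Values may be heterogeneous and correlated, provided their conditional densities are bounded above and away from zero.
For independent values, we then show that all these equilibria have the same local limit.
If $D_B$ and $D_S$ are the slopes of expected demand and supply at the competitive price and $D=D_B+D_S$, buyers near that price shade by $(k+o(1))/D$ and sellers mark up by $(1-k+o(1))/D$.
The expected loss is $(1+o(1))D_BD_S/(2D^3)$, whatever the equilibrium, the tie-breaking rule, and $k$.
With i.i.d.\ buyers and i.i.d.\ sellers, this equals the least loss of any incentive compatible, individually rational mechanism without a deficit. The double auction, whose rules use no prior, is therefore asymptotically second best, constant included.
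With heterogeneous traders, we give the exact ratio between the two losses.
\end{abstract}

\section{Introduction}

The double auction is the standard strategic model of a call market. Buyers and sellers submit one number each, and all trade takes place at a price that clears the submitted orders \cite{ChS83,Wil85}.
A trader may turn out to set that price. Buyers therefore bid below their values, sellers bid above theirs, and some profitable trades are lost.
With independent values, some loss is generally unavoidable for a mechanism that runs no deficit \cite{MS83}.
A long line of work asks how quickly the loss disappears as the market grows, and whether a designer who knew the value distributions could do better \cite{Wil85,GS89,SW89,RSW94,SW02,Tat05,CS06}.
The main obstacle is that equilibria are not unique and in general have no closed form.
This paper finds the sharp rate for all equilibria with trade and, under independence, the exact leading constant.

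\subsection{Our contributions}

We address two questions which, to our knowledge, have remained open.
\begin{enumerate}
\item \emph{The rate.} Rustichini, Satterthwaite, and Williams \cite{RSW94} bound the relative loss by $O(n^{-2})$ when traders on the same side are i.i.d.\ and use the same strategy. Cripps and Swinkels \cite{CS06} drop symmetry and independence and obtain $O(n^{-2+\alpha})$ for every $\alpha>0$. Can $\alpha$ be removed?
\item \emph{The constant.} The double auction has the optimal worst-case rate \cite{SW02}. Tatur \cite{Tat05} finds the optimal constant, and attains it with a different mechanism whose fee is tuned to the prior. Does the double auction itself attain that constant, and does the answer depend on the equilibrium?
\end{enumerate}
For traders of one unit with bounded conditional densities, we show that $\alpha$ can be removed.
In the i.i.d.\ model of the second question, we show that every equilibrium with trade attains the optimal constant.\footnote{The model of \cite{CS06} is more general than ours in other directions. It allows several units per trader, stochastic participation, and weaker distributional conditions. We do not treat these cases.}

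\paragraph{Model of trader strategies.}
Each trader may use her own mixed strategy, and we assume no continuity or differentiability of strategies.
We impose only the two restrictions that are customary in this literature.
First, buyers do not bid above their values and sellers do not bid below theirs.
Second, trade occurs with positive probability. This cannot be dropped, since it is always an equilibrium for buyers to bid $0$ and sellers to bid $1$.

\paragraph{Our techniques.}
We adapt the approach that Milionis and Babel \cite{MB26} developed for transaction fee mechanisms.
They follow exact equilibria of finite games while the ratio of capacity to demand stays fixed, and they rescale near the efficient cutoff. Behavior is then identified through rare events that carry no weight in the continuum.
Here the rare event is that a trader sets the price. The argument has three steps.

First, we compare the probability that a higher bid raises the price with the probability that it wins an additional trade.
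The comparison shows that few bids can lie just above a heavily shaded bid. Counting bids then bounds shading by $O(1/n)$.
This step does not need independence.

Second, we magnify values and bids by a factor of order $n$, and divide payoffs by the probability of setting the price.
Every sequence of equilibria then has a limit, which is an equilibrium of a deterministic game on the real line.
The scale $1/n$ is finer than the Gaussian scale $1/\sqrt n$ of the cutoff window in \cite{MB26}.

Third, we prove that this local game has exactly one equilibrium.
One cannot simply solve first-order conditions, because buyers and sellers might bid on alternating intervals.
We rule this out by tracking how much the marginal buyer and the marginal seller would regret each bid.

\subsection{Our results}

The price is a weighted average of the two ends of the market-clearing interval, with weight $k\in[0,1]$ on the upper end.
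We write $L$ for the expected gains from trade that an equilibrium fails to realize. The efficient gains are of order $n$.

As an illustration, take $n/2$ buyers and $n/2$ sellers with independent uniform values on $[0,1]$.
In every equilibrium with trade, buyers with values near $1/2$ shade by about $k/n$, and sellers with values near $1/2$ mark up by about $(1-k)/n$.
The loss is $(1+o(1))/(8n)$, which is a fraction $(1+o(1))/n^2$ of the efficient gains.
No mechanism without a deficit has a smaller leading term.

\subsubsection{Under correlation}
Suppose that each value has a density bounded above and away from zero conditional on all other values.
Away from the ends of the value range, every bid is then within $O(1/n)$ of the trader's value.
It follows that $L=O(1/n)$ (Theorem~\ref{thm:rate}).

\subsubsection{Under independence}
Let $D_B$ and $D_S$ be the total densities of buyers' and sellers' values at the competitive price, and let $D=D_B+D_S$.

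\paragraph{Bids and losses.}
Near the competitive price, strategic behavior acts like a tax of $1/D$ on each trade. Buyers' bids reflect a share $k$ of it and sellers' bids a share $1-k$.
The loss is the deadweight triangle of this tax (Theorem~\ref{thm:exact}):
\[
 L=(1+o(1))\,\frac{D_BD_S}{2D^3}.
\]

\paragraph{The second best.}
An optimal mechanism instead taxes each trader in proportion to her inverse hazard rate at the competitive price (Theorem~\ref{thm:sb}).
The two losses therefore agree to leading order exactly when the dispersion of these rates within each side vanishes (Corollary~\ref{cor:ratio}).

\paragraph{Summary.}
With independent values, neither the choice of an equilibrium with trade nor the choice of $k$ affects the leading term of the loss.
Knowledge of the prior improves that term only by allowing the designer to discriminate between traders on the same side.

\subsection{Related work}

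The closest results are those of Rustichini, Satterthwaite, and Williams \cite{RSW94} and of Cripps and Swinkels \cite{CS06}.
The former, building on \cite{SW89}, bound misreporting in symmetric equilibria by $O(1/n)$. Theorem~\ref{thm:rate}(i) extends a bound of this kind to asymmetric equilibria and correlated values.
From the latter we take two ideas: a little independence lets one move a single trader at bounded cost in probability, and an equilibrium with some trade must have much trade.
Neither paper gives a leading constant for the loss.

On the mechanism design side, Gresik and Satterthwaite \cite{GS89} show that optimal mechanisms converge at an almost quadratic rate. Satterthwaite and Williams \cite{SW02} prove that no mechanism beats the worst-case rate of the double auction.
Tatur \cite{Tat05} determines the limit of market size times minimal loss, and attains it by adding a fixed transaction fee to a Vickrey--Clarke--Groves mechanism.
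For identically distributed traders, the constant in Theorem~\ref{thm:sb} is his. Our proof uses his mechanism with trader-specific fees, and we include it because we need the heterogeneous case.
Wilson \cite{Wil85} proves that large double auctions are interim incentive efficient, assuming symmetric equilibria whose strategies have uniformly bounded derivatives.
His criterion allows type-dependent welfare weights, whereas ours is total gains from trade.

Jackson and Swinkels \cite{JS05} prove that equilibria with trade exist, and Fudenberg, Mobius, and Szeidl \cite{FMS07} construct nearly truthful equilibria of large markets with correlated values.
Our proofs use neither result and apply to every equilibrium with trade.
Asymptotic formulas for shading have been derived from the first-order conditions of symmetric equilibria of the buyer's bid double auction \cite{SWZ22}.
Among recent work, Zachariadis and Yang \cite{ZY26} obtain upper bounds on convergence rates with two goods, for symmetric equilibria with bounded offsets. Hartline, Shah, and vonAllmen \cite{HSV26} study the limiting efficiency of one-sided first-price auctions with large supply.

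\section{Model}
\label{sec:model}

\paragraph{Preliminaries.}
There are $n$ traders: a set $\cB$ of $m$ buyers and a set $\cS$ of $M$ sellers, with $m,M\ge\gamma n$ for a fixed $\gamma>0$.
Each seller owns one unit and each buyer wants one. We write $e_i=\bone_{\{i\in\cS\}}$ for the endowment.
Trader $i$ privately knows her value $v_i\in[0,1]$.
Fix $0<a\le1\le A$. We use two assumptions, the second of which implies the first.
\begin{enumerate}[leftmargin=2.5em]
\item[(C)] The values have a positive joint density. For every $j$ and every $v_{-j}$, the conditional density of $v_j$ lies in $[a,A]$ throughout $[0,1]$.
\item[(I)] The values are independent, with distribution functions $F_i$. Their densities $f_i$ lie in $[a,A]$ and share a fixed modulus of continuity on $[0,1]$.
\end{enumerate}
For example, (C) holds if values are independent given a hidden state, with conditional densities in $[a,A]$.

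\paragraph{Prices and payoffs.}
Every trader submits a bid $b_i\in[0,1]$.
For a vector $z$, let $z_{(\ell)}$ be its $\ell$th highest entry.
A \emph{top allocation} for $z$ is a vector $h\in\{0,1\}^n$ that gives the $M$ units to $M$ highest entries.
The auction chooses a top allocation for the bids, using any measurable and possibly random tie-breaking rule.
For a fixed $k\in[0,1]$, the price is
\[
 p=k\,b_{(M)}+(1-k)\,b_{(M+1)},
\]
and trader $i$ receives $(v_i-p)(h_i-e_i)$.

\paragraph{Equilibria and limits.}
We consider exact Bayesian Nash equilibria in which traders randomize independently given their values.
A \emph{trading equilibrium} is one in which, almost surely, buyers bid at most their values and sellers at least theirs, and in which trade has positive probability.
An \emph{optimal action} of a buyer is a pair $(v,b)$ with $b\le v<1$ such that $b$ is a best response at value $v$. For a seller we require $0<v\le b$ instead.
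Almost every action played in a trading equilibrium is optimal.
Limits are taken as $n\to\infty$, and distributions may change with $n$.
All asymptotic estimates are uniform over the markets satisfying the stated assumption and over their trading equilibria.

\paragraph{Outcomes.}
Let $h^\star$ be the top allocation for the values. The gains from trade, the efficient gains, and the loss are
\[
 G=\E\sum_iv_i(h_i-e_i),\qquad G^\star=\E\sum_iv_i(h_i^\star-e_i),\qquad L=G^\star-G.
\]
For a closed interval $I$, we write $[z]_I$ for the point of $I$ nearest to $z$.

\section{Correlated values}
\label{sec:correlated}

\begin{theorem}[Sharp rate]
\label{thm:rate}
Assume (C). Fix $\delta\in(0,1/2)$ and let $I=[\delta,1-\delta]$.
There are constants $C$ and $n_0$, depending only on $a,A,\gamma,\delta$, such that every trading equilibrium with $n\ge n_0$ has the following properties.
\begin{enumerate}[label=(\roman*),leftmargin=*]
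\item Every optimal action $(v,b)$ satisfies $\bigl|[b]_I-[v]_I\bigr|\le C/n$.
\item We have $L\le C/n$ and $G^\star\ge n/C$. Thus $L/G^\star=O(n^{-2})$.
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:finite}.
The next section shows that the order of the bound is attained by every trading equilibrium under (I).

\section{Independent values}
\label{sec:independent}

Assume (I). The competitive price $p^\star$ solves $\sum_i(1-F_i(p^\star))=M$, and hence lies in $[\gamma/A,1-\gamma/A]$.
Write $f_i^\star=f_i(p^\star)$ and
\[
 D_B=\sum_{i\in\cB}f_i^\star,\quad D_S=\sum_{i\in\cS}f_i^\star,\quad D=D_B+D_S,\quad
 Q=\sum_{i\in\cB}(1-F_i(p^\star))=\sum_{i\in\cS}F_i(p^\star).
\]
All four quantities are of order $n$.

\subsection{Bids and losses}

\begin{theorem}[Exact asymptotics]
\label{thm:exact}
Under (I), every sequence of trading equilibria has the following limits.
\begin{enumerate}[label=(\roman*),leftmargin=*]
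\item Let $\varepsilon_n\to0$. Uniformly over optimal actions $(v,b)$ with $|v-p^\star|\le\varepsilon_n$,
\[
 b=v-\frac{k+o(1)}{D}\ \text{ for buyers},\qquad
 b=v+\frac{1-k+o(1)}{D}\ \text{ for sellers}.
\]
\item The loss satisfies
\[
 L=(1+o(1))\,\frac{D_BD_S}{2D^3}.
\]
\end{enumerate}
\end{theorem}

We prove part (i) in Appendix~\ref{app:local} and part (ii) in Appendix~\ref{app:loss}.

\subsection{Comparison with the second best}

Consider all mechanisms that reallocate the $M$ units and are Bayesian incentive compatible, interim individually rational, and free of deficit in expectation.
Let $L_{\rm SB}$ be the infimum of their losses.
Define the signed inverse hazard rates
\[
 r_i(v)=\frac{1-F_i(v)}{f_i(v)}\quad(i\in\cB),\qquad r_i(v)=-\frac{F_i(v)}{f_i(v)}\quad(i\in\cS).
\]
Put $r_i^\star=r_i(p^\star)$ and $J=\sum_if_i^\star(r_i^\star)^2$, which is also of order $n$.

\begin{theorem}[Second-best loss]
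\label{thm:sb}
Under (I),
\[
 L_{\rm SB}=(1+o(1))\,\frac{Q^2}{2D^2J}.
\]
\end{theorem}

\begin{corollary}[Optimality of the double auction]
\label{cor:ratio}
Under (I), every sequence of trading equilibria satisfies
\[
 \frac{L}{L_{\rm SB}}=1+\frac{D_S\sigma_B^2+D_B\sigma_S^2}{D}+o(1),
\]
where
\[
 \sigma_B^2=\sum_{i\in\cB}\frac{f_i^\star}{D_B}\Bigl(\frac{D_Br_i^\star}{Q}-1\Bigr)^2,\qquad
 \sigma_S^2=\sum_{i\in\cS}\frac{f_i^\star}{D_S}\Bigl(\frac{D_Sr_i^\star}{Q}+1\Bigr)^2.
\]
In particular, $L/L_{\rm SB}\to1$ if all buyers share one distribution and all sellers share another.
\end{corollary}

Both statements are proved in Appendix~\ref{app:loss}.

\section*{AI Methodology}
The results and the text were produced by an AI model. The proofs have not been machine-checked.

\clearpage
\appendix

\section{Finite incentives and the uniform bound}
\label{app:finite}

Assume (C) and fix a trading equilibrium.
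Replace each value and bid $z$ by $1-z$, and each holding $h_i$ by $1-h_i$.
This exchanges buyers with sellers and $k$ with $1-k$, and it preserves payoffs and both assumptions.
We call it \emph{reflection}, and use it to transfer statements from buyers to sellers.

Let $\nu_j$ be the law of $(v_j,b_j)$ when $v_j$ is uniform on $[0,1]$ and $j$ follows her strategy.
Almost every action under $\nu_j$ is optimal. By (C), for every event $E$ concerning $(v_j,b_j)$,
\begin{equation}
 a\,\nu_j(E)\le\Pr(E\mid\text{all other values and bids})\le A\,\nu_j(E).
 \label{eq:energy}
\end{equation}
In this appendix, \emph{mass} refers to the measure $\sum_{j\in\cB}\nu_j$. Let $\beta(t)$ be the mass of bids strictly above $t$. This function is nonincreasing and right-continuous.

\subsection{Deviations and ties}

Fix a buyer $i$ and condition on her value $v$.
Let $X$ and $Y$ be the $M$th and $(M-1)$th highest rival bids. Put
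\[
 q(t)=\Pr(X\le t),\qquad \pi(t)=\Pr(X\le t<Y).
\]
Thus $\pi(t)$ is the probability that exactly $M-1$ rivals bid above $t$.
If $i$ won all ties, her payoff from the bid $b$ would be
\begin{equation}
\begin{aligned}
 U(v,b)&=\E\bigl[(v-k\min\{b,Y\}-(1-k)X)\bone_{\{X\le b\}}\bigr]\\
 &=\int_{[0,b]}(v-t)\,dq(t)-k\int_0^b\pi(t)\,dt.
\end{aligned}
\label{eq:payoff}
\end{equation}

\begin{lemma}[Upward deviations]
\label{lem:deviation}
Let $(v,b)$ be an optimal action of a buyer. Then $b$ maximizes $U(v,\cdot)$ on $[0,1)$. If $v>b$, she almost surely wins on the event $X=b$. Moreover, for $b<b'\le v$,
\begin{equation}
 (v-b')\,[q(b')-q(b)]\le k(b'-b)\,\pi(b).
 \label{eq:deviation}
\end{equation}
\end{lemma}
\begin{proof}
The true payoff at $b$ is $U(v,b)-(v-b)\Pr(X=b,\ i\text{ loses})$, which is at most $U(v,b)$.
For any $b'<1$, the number $U(v,b')$ is the limit of the true payoffs of bids that decrease to $b'$ and avoid the atoms of $X$.
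So the true payoff at $b$ is at least $U(v,b')$ for every $b'<1$, including $b'=b$. This gives the first two claims.

Now raise the bid from $b$ to $b'$ in \eqref{eq:payoff}.
On $\{b<X\le b'\}$ the buyer gains a trade at a price of at most $b'$.
On $\{X\le b\}$ the price changes only if $Y>b$, and it then rises by at most $k(b'-b)$. This gives \eqref{eq:deviation}.
\qed\end{proof}

Call $t<1$ \emph{live} if some seller bids at most $t$ with positive probability.
A live point is positive, and every larger point below $1$ is also live.

\begin{lemma}[Live bids]
\label{lem:live}
Let $t$ be live.
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item Every buyer, at every value, has $\pi(t)>0$.
\item If $(v,b)$ is an optimal action of a buyer and $v>t$, then $b$ is live.
\item At most one buyer bids exactly $t$ with positive probability. In particular, the bids equal to $t$ have mass at most $1$.
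\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{eq:energy}, with positive probability one seller bids at most $t$, all other sellers have values above $t$, and all rival buyers have values below $t$. Exactly $M-1$ rivals then bid above $t$, which proves (i).

For (ii), we have $U(v,b)\ge U(v,t)\ge(v-t)q(t)>0$, so $q(b)>0$. On the event $X\le b$, some seller bids at most $b$.

For (iii), suppose two buyers have atoms at $t$.
With positive probability both bid $t$ and have values above $t$, while the other traders behave as in the first paragraph.
Both buyers then have $X=t$, and only one unit remains for them. This contradicts Lemma~\ref{lem:deviation}.
\qed\end{proof}

\subsection{Pivotal events and bounded shading}

\begin{lemma}[Pivot comparison]
\label{lem:pivot}
There is $\epsilon\in(0,1/4]$, depending only on $a,A,\gamma,\delta$, with the following property.
Suppose $t\le1-\delta$, $\beta(t)\ge\delta m/2$, and $\beta(t)-\beta(t')\ge2$. Then every buyer, at every value, has
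\[
 q(t')-q(t)\ge4\epsilon\,\pi(t).
\]
\end{lemma}
\begin{proof}
Fix the buyer $i$ and her value. For each rival $j$, put
\[
 u_j=\nu_j(b_j>t),\qquad d_j=\nu_j(t<b_j\le t'),\qquad \chi_j=d_j/u_j,
\]
with $\chi_j=0$ if $u_j=0$. Then $d_j\le\chi_j\le1$ and $\sum_{j\ne i}d_j\ge1$.
For a set $Z$ of rivals, let $P(Z)$ be the probability that $Z$ is exactly the set of rivals bidding above $t$. Write $\chi(Z)=\sum_{j\in Z}\chi_j$.
By \eqref{eq:energy},
\begin{equation}
 a\,u_jP(Z)\le P(Z\cup\{j\})\qquad(j\notin Z).
 \label{eq:switch}
\end{equation}

Condition on this set being $Z$, with $|Z|=M$. Then $t<X\le t'$ as soon as one member of $Z$ bids at most $t'$.
Examine the members in turn. By \eqref{eq:energy}, member $j$ does so with conditional probability at least $(a/A)\chi_j$.
Hence some member does so with probability at least $1-e^{-(a/A)\chi(Z)}\ge\frac a{2A}\min\{1,\chi(Z)\}$. It follows that
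\begin{equation}
 q(t')-q(t)\ge\frac a{2A}\,\Sigma,\qquad\text{where}\quad \Sigma=\sum_{|Z|=M}P(Z)\min\{1,\chi(Z)\}.
 \label{eq:gain}
\end{equation}
We now bound $\pi(t)=\sum_{|Z|=M-1}P(Z)$ in two parts. Sums over $j\notin Z$ range over rivals only.

\emph{Sets with $\chi(Z)\le1/2$.}
Such a set has $\sum_{j\notin Z}u_j\chi_j=\sum_{j\notin Z}d_j\ge1/2$, and $\chi(Z\cup\{j\})\le3/2$ for every $j$.
By \eqref{eq:switch}, these sets have total probability at most
\[
 2\sum_Z\sum_{j\notin Z}u_j\chi_jP(Z)\le\frac2a\sum_{|Z'|=M,\ \chi(Z')\le3/2}P(Z')\chi(Z')\le\frac3a\,\Sigma.
\]

\emph{Sets with $\chi(Z)>1/2$.}
Every seller bids above $t$ with $\nu_j$-probability at least $1-t\ge\delta$.
Since $\beta(t)\ge\delta m/2$, at least $\delta m/4$ buyers do so with $\nu_j$-probability at least $\delta/4$.
At most $M$ of these $M+\delta m/4$ or more traders belong to $Z\cup\{i\}$. Thus $\sum_{j\notin Z}u_j\ge\delta^2m/16$.
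A set of size $M$ can be written as $Z\cup\{j\}$ in $M$ ways. By \eqref{eq:switch}, the total probability of these sets is therefore at most
\[
 \frac{16}{\delta^2m}\cdot\frac Ma\sum_{|Z'|=M,\ \chi(Z')>1/2}P(Z')\le\frac{32}{a\delta^2\gamma}\,\Sigma.
\]
Add the two bounds and apply \eqref{eq:gain}.
\qed\end{proof}

Let $T$ be the set of live points $t\le1-\delta$ with $\beta(t)\ge\delta m/2$.
Every live point below a point of $T$ also belongs to $T$.

\begin{lemma}[Bounded shading]
\label{lem:shading}
There is $C_0$, depending only on $a,A,\gamma,\delta$, such that every optimal action $(v,b)$ of a buyer with $b\in T$ satisfies $v-b\le C_0/n$.
\end{lemma}
\begin{proof}
Consider such an action with $s=v-b>0$.
If $\beta(b)-\beta(b+\epsilon s)\ge2$, then Lemma~\ref{lem:pivot} and \eqref{eq:deviation} give
$(1-\epsilon)s\cdot4\epsilon\pi(b)\le\epsilon s\pi(b)$.
This is impossible, because $\pi(b)>0$ and $\epsilon\le1/4$.
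Including a possible atom at $b$, we conclude that
\begin{equation}
 \text{the bids in }[b,\,b+\epsilon(v-b)]\text{ have mass less than }3.
 \label{eq:sparse}
\end{equation}

Let $s^*$ be the supremum of $v-b$ over all such actions of all buyers, and suppose $s^*>0$.
Choose one of them with $s=v-b>s^*/2$.
The values in $(b+\epsilon s/2,\,b+\epsilon s]$ have mass $m\epsilon s/2$, and they bid at most $b+\epsilon s$.
By \eqref{eq:sparse}, those that bid above $b$ have mass less than $3$.

Almost all the rest play optimal actions $(v',b')$ with $b'\le b$.
By Lemma~\ref{lem:live}(ii), $b'$ is live, so $b'\in T$.
Thus $\epsilon s/2<v'-b'\le s^*<2s$, and $b'\in(b-2s,b]$.
Applying \eqref{eq:sparse} to $(v',b')$ shows that the bids in $[b',b'+\epsilon^2s/2]$ have mass less than $3$.
Hence any interval of length $\epsilon^2s/2$ contains mass at most $3$ of these bids $b'$, as one sees by letting $b'$ approach their infimum in that interval.
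Covering $(b-2s,b]$ by such intervals gives
\[
 m\epsilon s/2\le3+3\lceil4/\epsilon^2\rceil.
\]
The claim follows from $s^*<2s$ and $m\ge\gamma n$.
\qed\end{proof}

\begin{proof}[of Theorem~\ref{thm:rate}(i)]
Take $n$ so large that $\delta m/2>C_0+1$ and $C_0/n<\delta$.
For $t\in T$, Lemmas~\ref{lem:live}(ii) and~\ref{lem:shading} show that
\begin{equation}
 \text{every optimal action of a buyer with }v>t+C_0/n\text{ has }b>t.
 \label{eq:above}
\end{equation}
In particular, $\beta(t)\ge m(1-t)-C_0$ on $T$.

Let $\underline t$ be the essential infimum of the lowest seller bid, and let $\overline t$ be the essential supremum of the highest buyer bid.
Suppose first that $\underline t<1-\delta$.
Buyers with values above $\underline t$ make live bids, so Lemma~\ref{lem:live}(iii) gives $\beta(\underline t)\ge\delta m-1>\delta m/2$.
By right-continuity, $t_0=\sup T$ exceeds $\underline t$.
Using Lemma~\ref{lem:live}(iii) again,
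\[
 \beta(t_0)\ge\beta(t_0-)-1\ge\delta m-C_0-1>\delta m/2.
\]
Right-continuity now forces $t_0=1-\delta\in T$.
So \eqref{eq:above} holds at every live $t\le1-\delta$. At $t=1-\delta$ it gives $\overline t>1-\delta$.

By reflection, $\overline t>\delta$ implies $\underline t<\delta$.
Since trade has positive probability, $\underline t\le\overline t$. Hence $\underline t<1-\delta$ or $\overline t>\delta$.
In either case the two implications give $\underline t<\delta$ and $\overline t>1-\delta$.
Thus every $t\in I$ is live and satisfies \eqref{eq:above}, and the same holds after reflection.

If a buyer's optimal action had $[v]_I-[b]_I>C_0/n$, then $t=[b]_I$ would satisfy $b\le t$ and $v>t+C_0/n$. This contradicts \eqref{eq:above}. Sellers follow by reflection.
\qed\end{proof}

\subsection{From bids to losses}

\begin{lemma}[Nearby scores]
\label{lem:nearby}
Let $h,h'$ be top allocations for $z,z'$, and let $X_i'$ be the $M$th highest entry of $z'_{-i}$.
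Suppose $|[z_i]_I-[z_i']_I|\le\eta$ for all $i$, where $I$ is a closed interval.
Suppose also that $z'_{(M)}$ and $z'_{(M+1)}$ lie in $I$, more than $2\eta$ from its endpoints.
Then every $i$ with $h_i\ne h_i'$ satisfies
\[
 |z_i'-z'_{(M)}|\le|z_i'-X_i'|\le2\eta.
\]
\end{lemma}
\begin{proof}
Projection onto $I$ is monotone, so $h$ and $h'$ remain top allocations for the projected scores.
The corresponding order statistics of the projected scores differ by at most $\eta$.
If $h_i=1$ and $h_i'=0$, then $z_i'\le X_i'=z'_{(M)}$ and $[z_i']_I\ge[z_i]_I-\eta\ge X_i'-2\eta$.
If $h_i=0$ and $h_i'=1$, then $z_i'\ge z'_{(M)}\ge z'_{(M+1)}=X_i'$ and $[z_i']_I\le[z_i]_I+\eta\le X_i'+2\eta$.
In both cases $[z_i']_I$ is interior to $I$, so it equals $z_i'$.
\qed\end{proof}

\begin{proof}[of Theorem~\ref{thm:rate}(ii)]
The statement does not involve $\delta$, so we may take $\delta=\gamma/(4A)$.
By (C), the number of values below $2\delta$ is stochastically dominated by $\operatorname{Bin}(n,\gamma/2)$. The same holds for the number above $1-2\delta$.
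By Hoeffding's inequality, $v_{(M)}$ and $v_{(M+1)}$ lie in $[2\delta,1-2\delta]$ except with probability $2e^{-\gamma^2n/2}$.

On this event, apply Lemma~\ref{lem:nearby} with $z=b$, $z'=v$, and $\eta=C_0/n$.
Since $\sum_i(h_i^\star-h_i)=0$, the realized loss is $\sum_i(v_i-v_{(M)})(h_i^\star-h_i)$.
Each nonzero term is at most $2\eta$ and requires $|v_i-X_i'|\le2\eta$.
This has probability at most $4A\eta$, because $X_i'$ depends only on $v_{-i}$. Therefore
\[
 L\le8AC_0^2/n+2ne^{-\gamma^2n/2}.
\]
Finally, form at least $\gamma n$ disjoint pairs of a buyer and a seller.
The values of a pair have joint density at least $a^2$, so efficient trade within it gains at least $a^2/6$ in expectation. Hence $G^\star\ge a^2\gamma n/6$.
\qed\end{proof}

\section{The local limit and its unique equilibrium}
\label{app:local}

Assume (I) from now on.

\subsection{Point probabilities}

We use Darroch's theorem \cite{Dar64}: a sum of independent Bernoulli variables has a unimodal distribution, whose modes lie within distance one of its mean.

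\begin{lemma}[Flat point probabilities]
\label{lem:flat}
Fix $c>0$. Let $N$ be a sum of $n-O(1)$ independent Bernoulli variables with parameters in $[c,1-c]$, and suppose $\E N=M+o(n)$.
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item Deleting $O(1)$ summands, or changing the target $M$ by $O(1)$, multiplies $\Pr(N=M)$ by $1+o(1)$.
\item Decrease the parameters by amounts $d_j\ge0$ with $\sum_jd_j=O(1)$, keeping them in $[c,1-c]$, and call the new sum $N'$. Then
\begin{align*}
 \Pr(N'=M-1)&=(1+o(1))\Pr(N=M-1),\\
 \Pr(N'\le M-1)-\Pr(N\le M-1)&=(1+o(1))\Pr(N=M-1)\sum_jd_j.
\end{align*}
\end{enumerate}
\end{lemma}
\begin{proof}
Fix $\theta\ne0$, and reweight $\Pr(N=\ell)$ by $e^{\theta\ell}$.
After normalization, the result is again the law of a Bernoulli sum. Its mean differs from $M$ by $\Omega(n)$, in the direction of $\theta$.
For $\ell=M+O(1)$ and large $n$, Darroch's theorem gives $e^\theta\Pr(N=\ell+1)\ge\Pr(N=\ell)$ if $\theta>0$, and the reverse inequality if $\theta<0$.
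Since $\theta$ is arbitrary, the ratio of consecutive point probabilities tends to one.
If $N_{-j}$ omits summand $j$, then $\Pr(N=\ell)$ is a weighted average of $\Pr(N_{-j}=\ell)$ and $\Pr(N_{-j}=\ell-1)$. This proves (i).

For (ii), move the parameters along a straight line.
Along this line, the derivatives of $\Pr(N=M-1)$ and $\Pr(N\le M-1)$ are respectively
\[
 \sum_jd_j\,[\Pr(N_{-j}=M-1)-\Pr(N_{-j}=M-2)]\quad\text{and}\quad\sum_jd_j\Pr(N_{-j}=M-1).
\]
By (i), the first is $o(1)\Pr(N=M-1)$ and the second is $(1+o(1))\Pr(N=M-1)\sum_jd_j$. Integrate them in this order.
\qed\end{proof}

\subsection{Limits of finite equilibria}

Fix a sequence of markets and trading equilibria, and points $t_n$ with $t_n-p^\star\to0$.
Rescale a value $v$ and a bid $b$ to
\[
 y=D(v-t_n),\qquad x=D(b-t_n).
\]
Pass to a subsequence along which $D_B/D\to\rho_B$ and $D_S/D\to\rho_S$. These limits are positive and sum to one.
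For a nondecreasing function $\Lambda$, define
\begin{align*}
 W_B(y,x)&=(y-x)\Lambda(x)+\int_0^x\Lambda(u)\,du-kx,\\
 W_S(y,x)&=(y-x)\Lambda(x)+\int_0^x\Lambda(u)\,du+(1-k)x.
\end{align*}

\begin{definition}[Local equilibrium]
A local equilibrium is a pair of continuous nondecreasing functions $y_B,y_S:\R\to\R$ with the following properties.
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item The functions $s_B(x)=y_B(x)-x$ and $s_S(x)=x-y_S(x)$ are nonnegative and bounded.
\item Let $\Lambda(0)=0$ and $d\Lambda=\rho_B\,dy_B+\rho_S\,dy_S$. Every $x$ in the support of $dy_B$ maximizes $W_B(y_B(x),\cdot)$ over $\R$. Every $x$ in the support of $dy_S$ maximizes $W_S(y_S(x),\cdot)$ over $\R$.
\end{enumerate}
\end{definition}

Here $y_B$ and $y_S$ play the role of inverse bid functions, and $\Lambda$ counts bids.

\begin{lemma}[Compactness]
\label{lem:compact}
Along a further subsequence, there is a local equilibrium with the following property.
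If rescaled optimal actions of buyers converge to $(y,x)$, then $x$ maximizes $W_B(y,\cdot)$. The same holds for sellers with $W_S$.
\end{lemma}
\begin{proof}
Apply Theorem~\ref{thm:rate}(i) with $\delta=\gamma/(2A)$.
There is a constant $C_1$ such that, for large $n$, optimal actions with either coordinate in a given bounded set satisfy $|y-x|\le C_1$.
Each trader therefore bids in a given bounded range of $x$ with probability $O(1/n)$.
The nondecreasing functions
\[
 \Lambda_n(x)=\sum_j\bigl[\Pr(b_j\le t_n+x/D)-\Pr(b_j\le t_n)\bigr]
\]
are thus locally bounded, uniformly in $n$.
By Lemma~\ref{lem:live}(iii) and its reflection, their jumps on bounded sets are $O(1/n)$.

\emph{Payoffs.}
For $t=t_n+O(1/n)$, we have $\Pr(b_j>t)=1-F_j(t)+O(1/n)$.
These probabilities are bounded away from $0$ and $1$, and their sum is $M+o(n)$.
Lemma~\ref{lem:flat}(ii) gives, uniformly over buyers and bounded $x$,
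\begin{align*}
 \pi(t_n+x/D)&=(1+o(1))\,\pi(t_n),\\
 q(t_n+x/D)-q(t_n)&=\pi(t_n)\,[\Lambda_n(x)+o(1)].
\end{align*}
Integrate by parts in \eqref{eq:payoff}. Uniformly for bounded $(y,x)$, we obtain
\begin{equation}
 \frac{D}{\pi(t_n)}\,[U(v,b)-U(v,t_n)]=W_{B,n}(y,x)+o(1),
 \label{eq:rescaled}
\end{equation}
where $W_{B,n}$ is $W_B$ with $\Lambda_n$ in place of $\Lambda$.
Reflection gives the same formula for sellers with $W_S$, since the jumps of $\Lambda_n$ vanish.

\emph{Limit measures.}
Let $\mu_{B,n}$ be the sum over buyers of the laws of their rescaled actions $(y,x)$.
Extract a vague limit $\mu_B$. It is supported on $\{0\le y-x\le C_1\}$.
By equicontinuity of the densities, its $y$-marginal is $\rho_B$ times Lebesgue measure.
Define $\mu_S$ in the same way.

\emph{No atoms.}
Suppose the $x$-marginal of $\mu_B$ has an atom at $x_0$.
The $y$-marginal is atomless, so there is $\eta>0$ with $\mu_B\{x=x_0,\ y>x_0+2\eta\}>\eta$.
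Fix $\zeta>0$ with $\zeta<\min\{\eta,\eta^2/4\}$.
For large $n$, optimal actions with $|x-x_0|<\zeta$ and $y>x_0+2\eta$ have $\mu_{B,n}$-measure above $\eta$.
Since the jumps of $\Lambda_n$ vanish, one of them satisfies $\Lambda_n(x_0+\zeta)-\Lambda_n(x)\ge\eta/2$.
Raising its bid to $x_0+\zeta$ changes $W_{B,n}$ by
\[
 \int_{(x,x_0+\zeta]}(y-u)\,d\Lambda_n(u)-k(x_0+\zeta-x)\ge\eta^2/2-2\zeta>0.
\]
For large $n$, this contradicts \eqref{eq:rescaled} and Lemma~\ref{lem:deviation}. Reflection excludes atoms for sellers.

It follows that $\Lambda_n$ converges locally uniformly to a continuous function $\Lambda$, and that $d\Lambda$ is the $x$-marginal of $\mu_B+\mu_S$.
By \eqref{eq:rescaled}, every limit $(y,x)$ of buyers' optimal actions has $x$ maximizing $W_B(y,\cdot)$.
Every point in the support of $\mu_B$ is such a limit.

\emph{Sorting.}
Define
\[
 y_B(x)=x+\rho_B^{-1}\mu_B\{(y',x'):x'\le x<y'\}.
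\]
Then $0\le y_B(x)-x\le C_1$.
On the support of $\mu_B$, we have $\bone_{\{x'\le x<y'\}}=\bone_{\{x'\le x\}}-\bone_{\{y'\le x\}}$.
Hence $\rho_B\,dy_B$ is the $x$-marginal of $\mu_B$, and $y_B$ is continuous and nondecreasing.

Let $x$ lie in the support of $dy_B$, and choose $y$ with $(y,x)$ in the support of $\mu_B$.
For any other support point $(y',x')$, adding the two optimality inequalities gives $(y'-y)(\Lambda(x')-\Lambda(x))\ge0$.
The sets $\{y'=y\}$ and $\{\Lambda(x')=\Lambda(x)\}$ are $\mu_B$-null.
So $\{x'\le x\}$ and $\{y'\le y\}$ agree up to a null set, which gives $y_B(x)=y$.
Thus $x$ maximizes $W_B(y_B(x),\cdot)$. The function $y_S$ is obtained by reflection.
\qed\end{proof}

\subsection{Uniqueness}

\begin{lemma}[Unique local equilibrium]
\label{lem:unique}
The only local equilibrium has $s_B\equiv k$, $s_S\equiv1-k$, and $\Lambda(x)=x$.
\end{lemma}
\begin{proof}
Call points in the supports of $dy_B$ and $dy_S$ \emph{buyer points} and \emph{seller points}.
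Since $s_B$ and $s_S$ are bounded, both kinds occur arbitrarily far to the left and to the right.
All functions below are continuous and of locally bounded variation, and differentials are Stieltjes measures.

\emph{Regrets.}
Let $W_B^*(y)=\max_xW_B(y,x)$.
Every $y$ equals $y_B(x)$ for some buyer point $x$.
So $W_B^*$ is finite and convex, and $\Lambda(x)$ is a subgradient at $y_B(x)$ for every buyer point $x$.
Consequently $d[W_B^*(y_B(x))]=\Lambda\,dy_B$.
The product rule gives $d[W_B(y_B(x),x)]=\Lambda\,dy_B+s_B\,d\Lambda-k\,dx$.
Define the regret
\[
 R_B(x)=W_B^*(y_B(x))-W_B(y_B(x),x),
\]
and define $R_S$ in the same way. Both are nonnegative. The first vanishes at buyer points and the second at seller points, and
\begin{equation}
 dR_B=k\,dx-s_B\,d\Lambda,\qquad dR_S=s_S\,d\Lambda-(1-k)\,dx.
 \label{eq:regret}
\end{equation}
Put
\begin{gather*}
 w=s_B+s_S=y_B-y_S,\qquad \psi=ks_S-(1-k)s_B,\\
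 H=(1-k)R_B+kR_S,\qquad \Gamma=\psi-R_B+R_S.
\end{gather*}
Then $H\ge0$, and \eqref{eq:regret} gives
\begin{equation}
\begin{gathered}
 dH=\psi\,d\Lambda,\qquad d(R_B-R_S)=dx-w\,d\Lambda,\\
 d\Gamma=w\,d\Lambda-(1-k)\,dy_B-k\,dy_S.
\end{gathered}
\label{eq:identities}
\end{equation}

\emph{Common zeros.}
We claim that $R_B(x_0)=R_S(x_0)=0$ implies $\psi(x_0)=0$, and hence $\Gamma(x_0)=0$.
Suppose $\psi(x_0)<0$, which requires $k<1$.
Since $H\ge0=H(x_0)$ and $dH=\psi\,d\Lambda$, the function $\Lambda$ is constant on a right neighborhood of $x_0$.
By \eqref{eq:regret}, $R_S$ is then negative there, a contradiction.
If $\psi(x_0)>0$, then $k>0$, and the same argument makes $R_B$ negative on a left neighborhood.

\emph{Order within a component.}
Suppose the open set $\{R_B+R_S>0\}$ has a component $\mathcal O$.
No point of $\mathcal O$ is of both kinds. We have $R_B-R_S>0$ at its seller points and $R_B-R_S<0$ at its buyer points.

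Suppose a seller point precedes a buyer point in $\mathcal O$.
The supports are closed, so we can choose such a pair with no point of either kind between them.
Between them $d\Lambda=0$, and $R_B-R_S$ increases by \eqref{eq:identities}. This contradicts the signs just noted.

So all buyer points of $\mathcal O$ precede all its seller points. In particular, $\mathcal O$ is a bounded interval $(x_0,x_1)$, and $H$ and $\Gamma$ vanish at both endpoints.
Choose $\xi\in[x_0,x_1]$ so that $(x_0,\xi)$ has no seller point and $(\xi,x_1)$ has no buyer point.

\emph{No component exists.}
On $[x_0,\xi]$, write $\lambda=\Lambda-\Lambda(x_0)$.
There $dy_S=0$ and $dw=dy_B=d\lambda/\rho_B$. So \eqref{eq:identities} gives
\[
 \Gamma=c_0\lambda+\frac{\lambda^2}{2\rho_B},\qquad c_0=w(x_0)-\frac{1-k}{\rho_B}.
\]
If $\Lambda(\xi)=\Lambda(x_0)$, then $\Gamma(\xi)=0$.
Suppose instead that $\Lambda(\xi)>\Lambda(x_0)$.
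If $c_0<0$, then $\psi=\Gamma-R_S<0$ at all buyer points of $(x_0,\xi)$ with small $\lambda$.
Then $dH=\psi\,d\Lambda$ makes $H$ negative, which is impossible.
Hence $c_0\ge0$ and $\Gamma(\xi)>0$.
In all cases $\Gamma(\xi)\ge0$, with strict inequality if $\Lambda(\xi)>\Lambda(x_0)$.

Reflection reverses the line, exchanges $R_B$ with $R_S$, and changes the signs of $\psi$ and $\Gamma$.
The same argument on $[\xi,x_1]$ therefore gives $\Gamma(\xi)\le0$, with strict inequality if $\Lambda(x_1)>\Lambda(\xi)$.
Together these force $\Lambda$ to be constant on $\mathcal O$.
But then $R_B-R_S$ increases strictly across $\mathcal O$, although it vanishes at both endpoints. So no component exists.

\emph{Identification.}
We now have $R_B\equiv R_S\equiv0$. Every point is a common zero, so $\psi\equiv0$, that is, $s_B=kw$ and $s_S=(1-k)w$.
Also $dx=w\,d\Lambda$, so $\Lambda$ is strictly increasing. It maps onto $\R$ because $\Lambda(x)-x$ is bounded.
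With $\kappa=k\rho_B-(1-k)\rho_S$, the identity $d\Lambda=\rho_B\,dy_B+\rho_S\,dy_S$ becomes $d\Lambda=dx+\kappa\,dw$. Equivalently,
\[
 \kappa\,dw=(1-w)\,d\Lambda.
\]
If $\kappa=0$, then $w\equiv1$.
Otherwise $1-w$ is a constant multiple of $e^{-\Lambda/\kappa}$, and boundedness again gives $w\equiv1$.
Hence $s_B\equiv k$, $s_S\equiv1-k$, and $d\Lambda=dx$.
\qed\end{proof}

\begin{proof}[of Theorem~\ref{thm:exact}(i)]
Suppose the claim fails. By reflection, we may assume there are markets, trading equilibria, and buyers' optimal actions $(v_n,b_n)$ with $v_n-p^\star\to0$ and $|D(v_n-b_n)-k|$ bounded away from zero.
Take $t_n=v_n$.
By Theorem~\ref{thm:rate}(i), the rescaled actions $(0,x_n)$ converge along a subsequence to some $(0,x)$.
By Lemmas~\ref{lem:compact} and~\ref{lem:unique}, $x$ maximizes $W_B(0,x)=-x^2/2-kx$. So $x=-k$, a contradiction.
\qed\end{proof}

\section{Losses and the second best}
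\label{app:loss}

Let $I_n=[p^\star-n^{-1/4},p^\star+n^{-1/4}]$.
Call a probability \emph{negligible} if it is $O(e^{-c\sqrt n})$ for some $c>0$.

\subsection{Fixed wedges}

Fix $K>0$, and let $\omega\in\R^n$ be deterministic with $|\omega_i|\le K/n$.
Let $z_i=v_i-\omega_i$, and let $h^\omega$ be the top allocation for $z$.
Write $X_i$ for the $M$th highest entry of $z_{-i}$, and $\tau$ for the number of buyers who receive a unit. Define
\[
 V(\omega)=\sum_if_i^\star(\omega_i-\bar\omega)^2,\qquad \bar\omega=\frac1D\sum_if_i^\star\omega_i.
\]

\begin{lemma}[Wedge expansions]
\label{lem:wedge}
Except with negligible probability, $z_{(M)}$ and $z_{(M+1)}$ lie in the middle half of $I_n$. Moreover, uniformly in $\omega$:
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item $\E\sum_iv_i(h_i^\star-h_i^\omega)=V(\omega)/2+o(1/n)$.
\item $\E\sum_iz_i(h_i^\omega-h_i^\star)=V(\omega)/2+o(1/n)$.
\item $\E[\tau\,(z_{(M)}-z_{(M+1)})]=Q/D+o(1)$, and $\E[h_i^\omega-e_i]=f_i^\star r_i^\star+o(1)$ for every $i$.
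\end{enumerate}
\end{lemma}
\begin{proof}
Let $N(t)$ count the scores above $t$. Subscripts $-i$ and $-ij$ omit the indicated traders.
If $|t-p^\star|\ge n^{-1/4}/2$, then $|\E N(t)-M|=\Omega(n^{3/4})$.
Hoeffding's inequality gives the first claim.
It also shows that, outside $I_n$, the probabilities $\Pr(N_{-i}(t)=M-1)$ and $\Pr(N_{-ij}(t)=M-1)$ are negligible. They vanish outside $[-1,2]$.
On $I_n$, Lemma~\ref{lem:flat}(i) shows that both equal $(1+o(1))\Pr(N(t)=M)$.

The density of $z_{(M)}$ is $\sum_jf_j(t+\omega_j)\Pr(N_{-j}(t)=M-1)$.
On $I_n$ it therefore equals $(1+o(1))D\Pr(N(t)=M)$, and its integral there tends to one. Thus
\begin{equation}
 \int_{I_n}\Pr(N(t)=M)\,dt=\frac{1+o(1)}D.
 \label{eq:integral}
\end{equation}

For (iii), the gap $z_{(M)}-z_{(M+1)}$ is the length of the set $\{t:N(t)=M\}$. On that set, $\tau$ is the number of buyers with scores above $t$. So
\[
 \E[\tau\,(z_{(M)}-z_{(M+1)})]=\int\sum_{i\in\cB}\Pr(z_i>t)\Pr(N_{-i}(t)=M-1)\,dt=(1+o(1))\frac QD.
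\]
Also $\E h_i^\omega=\E[1-F_i(X_i+\omega_i)]=1-F_i(p^\star)+o(1)$, which is the second claim in (iii).

For (i) and (ii), let $\Psi(\theta)=\E\sum_i(v_i-\theta\omega_i)h_i^{\theta\omega}$ for $\theta\in[0,1]$.
This is the expectation of a maximum over allocations, so $\Psi'(\theta)=-\sum_i\omega_i\E h_i^{\theta\omega}$.
The threshold $X_i$ for the wedges $\theta\omega$ is piecewise linear in $\theta$, with slope $-\omega_j$ while trader $j$ attains it.
Differentiating $\E[1-F_i(X_i+\theta\omega_i)]$ gives
\[
 \frac d{d\theta}\E h_i^{\theta\omega}=-\sum_{j\ne i}c_{ij}(\omega_i-\omega_j),
\]
where, with counts taken at the wedges $\theta\omega$,
\[
 c_{ij}=\int f_i(t+\theta\omega_i)f_j(t+\theta\omega_j)\Pr(N_{-ij}(t)=M-1)\,dt.
\]
By \eqref{eq:integral}, $c_{ij}=(1+o(1))f_i^\star f_j^\star/D$ uniformly. Since $V(\omega)=O(1/n)$,
\[
 \Psi''(\theta)=\sum_{i<j}c_{ij}(\omega_i-\omega_j)^2=V(\omega)+o(1/n).
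\]
The left side of (i) is $\Psi(0)-\Psi(1)+\Psi'(1)=\int_0^1\theta\,\Psi''(\theta)\,d\theta$.
The left side of (ii) is $\Psi(1)-\Psi(0)-\Psi'(0)=\int_0^1(1-\theta)\Psi''(\theta)\,d\theta$.
\qed\end{proof}

\begin{proof}[of Theorem~\ref{thm:exact}(ii)]
Set $\omega_i=k/D$ for buyers and $\omega_i=-(1-k)/D$ for sellers. Then $V(\omega)=D_BD_S/D^3$.
Apply Theorem~\ref{thm:exact}(i) to values within $2n^{-1/4}$ of $p^\star$, and Theorem~\ref{thm:rate}(i) to all other values.
This gives a deterministic $\eta_n=o(1/n)$ such that, almost surely,
\[
 \bigl|[b_i]_{I_n}-[z_i]_{I_n}\bigr|\le\eta_n\qquad\text{for every }i.
\]
Let $h$ be the equilibrium allocation.
By Lemma~\ref{lem:nearby}, outside a negligible event, $h_i\ne h_i^\omega$ implies both $|z_i-X_i|\le2\eta_n$ and $|v_i-z_{(M)}|=O(1/n)$.
The expected number of traders satisfying the first condition is at most $4An\eta_n=o(1)$. Hence
\[
 \E\sum_iv_i(h_i-h_i^\omega)=\E\sum_i(v_i-z_{(M)})(h_i-h_i^\omega)=o(1/n).
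\]
Lemma~\ref{lem:wedge}(i) completes the proof.
\qed\end{proof}

\subsection{The second best}

\begin{proof}[of Theorem~\ref{thm:sb}]
Put $\alpha=Q/(DJ)$, which is of order $1/n$.
Since $\sum_if_i^\star r_i^\star=Q-Q=0$, the wedges $\omega_i=\alpha r_i^\star$ have
\[
 V(\omega)=\alpha^2J=\frac{Q^2}{D^2J}.
\]

\emph{Lower bound.}
We use the virtual-value method of \cite{Mye81,MS83}.
In an incentive compatible mechanism with allocation $h$, the interim utility of trader $i$ is absolutely continuous, with derivative $\E[h_i-e_i\mid v_i]$.
Integrating by parts, her expected utility is $\E[r_i(v_i)(h_i-e_i)]$ plus the utility of her worst type. That type is $0$ for a buyer and $1$ for a seller.
Individual rationality and the absence of a deficit therefore give
\begin{equation}
 \E\sum_ir_i(v_i)(h_i-e_i)\le G.
 \label{eq:budget}
\end{equation}
Apply the same identity to the efficient mechanism in which buyers pay $v_{(M+1)}$ and sellers receive $v_{(M)}$.
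Its worst types get zero, and its deficit is given by Lemma~\ref{lem:wedge}(iii) with zero wedges. Thus
\begin{equation}
 \E\sum_ir_i(v_i)(h_i^\star-e_i)=G^\star+Q/D+o(1).
 \label{eq:vcg}
\end{equation}

Let $\tilde z_i=v_i-\alpha r_i(v_i)$, and let $\tilde h$ be a top allocation for $\tilde z$. Keep $z_i=v_i-\alpha r_i^\star$.
Since $h^\omega$ maximizes $\sum_iz_ih_i$,
\[
 \sum_i\tilde z_i(\tilde h_i-h_i^\star)\le\sum_iz_i(h_i^\omega-h_i^\star)+\sum_i|\tilde z_i-z_i|\,\bone_{\{\tilde h_i\ne h_i^\star\}}.
\]
We have $|\tilde z_i-v_i|=O(1/n)$.
By Lemma~\ref{lem:nearby} with $I=[-1,2]$, the expected number of traders with $\tilde h_i\ne h_i^\star$ is $O(1)$.
Outside a negligible event their values lie in $I_n$, where $|\tilde z_i-z_i|=o(1/n)$ by equicontinuity.
So the last sum has expectation $o(1/n)$.
Combining this with \eqref{eq:budget}, \eqref{eq:vcg}, and Lemma~\ref{lem:wedge}(ii),
\begin{align*}
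 (1-\alpha)G&\le\E\sum_i\tilde z_i(h_i-e_i)\le\E\sum_i\tilde z_i(\tilde h_i-e_i)\\
 &\le G^\star-\alpha\,(G^\star+Q/D)+\alpha^2J/2+o(1/n).
\end{align*}
Rearranging gives $(1-\alpha)(G^\star-G)\ge Q^2/(2D^2J)-o(1/n)$.

\emph{Upper bound.}
Fix $\eta>0$, and now take $\omega_i=(1+\eta)\alpha r_i^\star$.
Use the allocation $h^\omega$, and let each trader who trades do so at her threshold price $X_i+\omega_i$.
Truthful reporting is dominant and gives nonnegative utility.
A trading buyer has $X_i=z_{(M+1)}$, and a trading seller has $X_i=z_{(M)}$.
By Lemma~\ref{lem:wedge}(iii), the expected budget surplus is
\[
 -\E[\tau\,(z_{(M)}-z_{(M+1)})]+\sum_i\omega_i\E[h_i^\omega-e_i]=-\frac QD+(1+\eta)\alpha J+o(1)=\eta\frac QD+o(1).
\]
This is positive for large $n$.
By Lemma~\ref{lem:wedge}(i), the loss is $(1+\eta)^2Q^2/(2D^2J)+o(1/n)$. Let $\eta\downarrow0$.
\qed\end{proof}

\begin{proof}[of Corollary~\ref{cor:ratio}]
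We have $\sum_{i\in\cB}f_i^\star r_i^\star=Q$ and $\sum_{i\in\cS}f_i^\star r_i^\star=-Q$. Expanding the squares in $\sigma_B^2$ and $\sigma_S^2$ gives
\[
 J=\frac{Q^2(1+\sigma_B^2)}{D_B}+\frac{Q^2(1+\sigma_S^2)}{D_S}.
\]
By Theorems~\ref{thm:exact}(ii) and~\ref{thm:sb}, $L/L_{\rm SB}=D_BD_SJ/(DQ^2)+o(1)$, and substitution gives the formula.
If the traders on each side share a distribution, then $r_i^\star$ is constant on each side, and $\sigma_B=\sigma_S=0$.
\qed\end{proof}

\end{document}
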